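\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\cP}{\mathcal P}
\newcommand{\cD}{\mathcal D}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\E}{\mathbb E}
\newcommand{\wred}{\hat R}
\newcommand{\ered}{\overline R}
\newcommand{\wF}{\hat F}
\newcommand{\eF}{\overline F}
\newcommand{\tO}{\tilde O}
\newcommand{\poi}{\mathrm{poi}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\one}{\mathbf 1}

\title{Universal Compression of Shifted Classes:\\ One Code for All via Poisson Sampling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A class of distributions over the positive integers is \emph{shifted} if it is closed under exchanging two probabilities that are out of order. Decreasing envelope classes, arbitrary sets of monotone distributions, permutation-invariant classes, and classes defined by moment or tail bounds are all shifted. We construct a \emph{single} code that, for \emph{every} shifted class of polynomial range, comes within an additive $\tO(n^{1/3})$ of the worst-case redundancy of the class and within $\tO(n^{1/2})$ of its expected redundancy. Both exponents are optimal, so adaptation costs polynomially more in expectation than in the worst case. The proofs also give single-letter formulas for the two redundancies of any shifted class over a finite alphabet, to the same accuracy. For lighter tails the additive terms are smaller. In particular, the code is first-order optimal for all power-law envelope classes at once.
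\end{abstract}

\section{Introduction}

A code for length-$n$ sequences of positive integers can be identified with a distribution $Q$ that spends $\ln(1/Q(x^n))$ nats on $x^n$. Suppose the sequence is drawn i.i.d.\ from an unknown member $p=(p_1,p_2,\ldots)$ of a class $\cP$. The \emph{worst-case} and \emph{expected redundancies} of $Q$ are
\[
\wred(\cP^n,Q)=\sup_{p\in\cP}\sup_{x^n}\ln\frac{p^n(x^n)}{Q(x^n)},
\qquad
\ered(\cP^n,Q)=\sup_{p\in\cP}D(p^n\|Q).
\]
Their infima over $Q$ are the redundancies $\wred(\cP^n)$ and $\ered(\cP^n)$ of the class.

For the class $\cD_k$ of all distributions over $[k]=\{1,\ldots,k\}$, both redundancies grow without bound with $k$, and over an infinite alphabet they are infinite~\cite{Kie78}. Large alphabets therefore call for some restriction. Three have been studied in depth: ignoring the names of the symbols~\cite{OSZ04}, assuming that the probabilities decrease~\cite{FSW02,Sha13}, and bounding the probabilities by an envelope~\cite{BGG09}. Each has its own codes and its own analysis.

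This leaves two questions. What is the redundancy of a class outside the short list that has been analyzed? And how much is lost when the designer of the code does not know which restriction holds? We answer both for all classes that respect the order of the alphabet, in a sense defined in the next section.

\section{Shifted Classes: Known Results}

A \emph{sorting swap} exchanges $p_i$ and $p_j$, where $i<j$ and $p_i<p_j$. A class is \emph{shifted} if it is closed under sorting swaps. Its members need not be monotone, and it need not be convex. Unions and intersections of shifted classes are shifted, and so are the following.
\begin{itemize}
\item The envelope class $\{p:p_i\le f_i\text{ for all }i\}$, for nonincreasing $f$.
\item Every set of monotone distributions, including a single one.
\item Every permutation-invariant subset of $\cD_k$, for example one defined by entropy, support size, or an envelope on the sorted probabilities.
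\item The class $\{p:\sum_i g_ip_i\le c\}$ for nondecreasing $g$, which covers moment and tail bounds.
\item Every $\ell_1$, Hellinger, or KL ball around a monotone distribution.
\end{itemize}

Envelope classes were introduced in~\cite{BGG09}. Acharya, Jafarpour, Orlitsky and Suresh~\cite{AJOS14} used Poisson sampling to obtain a single-letter formula for their worst-case redundancy, and showed that it has order $n^{1/\alpha}$ for the power law $f_i=c\,i^{-\alpha}$. Codes that adapt to an unknown envelope are first-order optimal for light tails~\cite{Bon11,BBG14}. For heavy tails, the code of~\cite{BGO15} is within a factor of order $\ln n$ of the optimum, and that of Ben-Hamou, Boucheron and Gassiat~\cite{BBG16} is within a factor of order $\ln\ln n$.

The class of all monotone distributions over $[n]$ has redundancy $n^{1/3+o(1)}$~\cite{Sha13}, and larger alphabets are treated in~\cite{AJOS14m}. The worst-case redundancy of patterns is also $n^{1/3}$ up to logarithmic factors~\cite{ADJOS13}. Permutation-invariant power-law classes were studied in~\cite{FJOPS15}, and~\cite{FFUS26} gives a mixture that is first-order optimal for the relabelings of a Zipf distribution. Closest in spirit to our question is competitive estimation~\cite{OS15}, where one estimator competes with an oracle that knows the distribution up to a permutation.

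Mixing the optimal codes of $N$ classes loses at most $\ln N$ on each. This does not help here, since every set of distributions generates a shifted class.

\section{New Results and Techniques}

Let $\cP$ be shifted, and define
\[
f_i=\sup_{p\in\cP}p_i,\qquad T(r)=\min\Big\{1,\sum_{i>r}f_i\Big\},\qquad
r_\gamma=\min\{r\ge1:nT(r)\le r^\gamma\}\quad(\gamma=2,3).
\]
The sequence $f$ is nonincreasing, and always $r_\gamma\le\lceil n^{1/\gamma}\rceil$. A \emph{range} of $\cP$ is a power of two $k\ge\max\{n,16\}$ such that
\[
nf_i\le w_i:=\frac1{i\ln^2i}\qquad\text{for all }i>k.
\]
Classes over alphabets of polynomial size have range $n^{O(1)}$, and so do classes under a power-law envelope. Throughout, $L=\ln k$. We write $A\lesssim B$ if $A\le L^cB$ for an absolute constant $c$, and $\tO(B)$ for a quantity whose absolute value is $\lesssim B$. Since $L>2$, this notation also absorbs constants.

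In Section~\ref{sec:poisson} we define one code $Q$, which depends only on $n$. Theorems~\ref{thm:worst} and~\ref{thm:exp} show that for every shifted class and each of its ranges,
\[
\wred(\cP^n,Q)\le\wred(\cP^n)+\tO(r_3),\qquad
\ered(\cP^n,Q)\le\ered(\cP^n)+\tO(r_2).
\]
The additive terms are at most $\tO(n^{1/3})$ and $\tO(n^{1/2})$. Theorem~\ref{thm:price} shows that no code improves either exponent. Theorem~\ref{thm:formula} gives the single-letter formulas. Corollary~\ref{cor:power} specializes to power laws, where the factor of~\cite{BBG16} becomes $1+n^{-\Omega(1)}$.

As in~\cite{AJOS14,YB14}, Poisson sampling makes the multiplicities of the symbols independent. A general shifted class still couples their means. We remove this dependence too, by letting each symbol draw its mean independently and imposing the constraints of the class only on average. The result is a concave program, which we use in both directions.

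Rounding a primal solution produces enough members of the class to bound the redundancy from below. Here we adapt the self-balancing walk of Alweiss, Liu and Sawhney~\cite{ALS21}. A dual solution is a supermodular function, and we show that such a function can be described to relative precision $1/r$ with $\tO(r)$ nats. The description error costs about $n/r^2$ in the worst case and $n/r$ in expectation, which explains the two exponents.

\section{Preliminary Results}

\subsection{Types and the Shtarkov Sum}

The \emph{type} of a sequence is its vector $m$ of multiplicities. For a nonnegative vector $v$, write $|v|=\sum_iv_i$ and
\[
\mult(v,m)=|m|!\prod_i\frac{v_i^{m_i}}{m_i!}.
\]
A sub-probability on the types with $|m|=n$ defines a code, by dividing the mass of each type equally among its sequences and normalizing. We work with types throughout. By~\cite{Sht87}, $\wred(\cP^n)=\ln S(\cP^n)$, where
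\[
S(\cP^n)=\sum_{|m|=n}\sup_{p\in\cP}\mult(p,m).
\]
This sum is nondecreasing in $n$; see~\cite{AJOS14}.

\subsection{Arrangements}

Let $v_{(1)}\ge\cdots\ge v_{(k)}$ be the entries of a vector $v$ over $[k]$. Define the permutation $\pi$ by $v_i=v_{(\pi(i))}$, breaking ties from left to right, and call $\pi(i)$ the \emph{label} of symbol $i$. For a permutation $\tau$, let $v^\tau_i=v_{(\tau(i))}$. For any map $\sigma:[k]\to[k]$, let
\[
N_\sigma(j,a)=|\{i\le j:\sigma(i)\le a\}|.
\]
Write $\tau\preceq\pi$ if $N_\tau\ge N_\pi$ everywhere. This is the Bruhat order: $\tau\preceq\pi$ exactly when $\tau$ can be reached from $\pi$ by repeatedly exchanging two labels that form an inversion~\cite[Theorem 2.1.5]{BB05}.

A \emph{fractional arrangement} is a doubly stochastic matrix $\nu=(\nu_i(a))$ satisfying
\[
N_\nu(j,a):=\sum_{i\le j,\ b\le a}\nu_i(b)\ge N_\pi(j,a)\qquad\text{for all }j,a.
\]

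\begin{Lemma}[Rearrangement]\label{lem:rearr}
Let $\cP$ be shifted, let $p\in\cP$, and let $v\le p$ on $[k]$ have labels $\pi$. If $\tau\preceq\pi$, then $v^\tau\le p'$ on $[k]$ for some $p'\in\cP$. If $v=p$ on $[k]$, we may take $p'=v^\tau$ on $[k]$ and $p'=p$ elsewhere.
\end{Lemma}
\begin{proof}
It suffices to consider one sorting swap of $v$, at $i<j$. If $p_i<p_j$, apply the same swap to $p$. Otherwise $p_i\ge p_j\ge v_j>v_i$, so $p$ itself dominates the swapped vector.
\end{proof}

\begin{Lemma}[Repair]\label{lem:repair}
Let $d\le k$, and let $b(1)\le\cdots\le b(d)$ be nonnegative integers. Suppose that a map $\sigma$ and a fractional arrangement $\nu$ satisfy $|N_\sigma(j,a)-N_\nu(j,a)|\le b(a)$ for all $j$ and all $a\le d$. Then there is a permutation $\tau\preceq\pi$ with
\[
\big|\{i:\sigma(i)\le a\}\,\triangle\,\{i:\tau(i)\le a\}\big|\le3b(a)\qquad\text{for all }a\le d.
\]
\end{Lemma}
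\begin{proof}
For $a\le d$, let $U_a$ consist of $\{\sigma\le a\}$ and the $b(a)$ leftmost symbols outside it, or all of them if there are fewer. For $a>d$, let $U_a=[k]$. These sets increase with $a$, and $|U_a\cap[j]|\ge N_\pi(j,a)$. In particular $|U_a|\ge a$.

For $a=1,\ldots,k$, give label $a$ to the leftmost unlabeled symbol of $U_a$. If this symbol is in $[j]$, then $N_\tau(j,a)=N_\tau(j,a-1)+1$. If not, then $N_\tau(j,a)\ge|U_a\cap[j]|$. By induction, $N_\tau\ge N_\pi$.

As $\{\tau\le a\}\subseteq U_a$, at most $b(a)$ of its elements lie outside $\{\sigma\le a\}$. As $|\{\sigma\le a\}|\le a+b(a)$, the other difference has at most $2b(a)$ elements.
\end{proof}

\subsection{Supermodular Functions}

A function $\theta(i,u)$, with $i\in[k]$ and $u$ in a finite ordered set, is \emph{supermodular} if $\theta(i+1,u)-\theta(i,u)$ is nondecreasing in $u$. For this purpose labels are ordered by their values, so label $1$ is the largest.

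\begin{Lemma}[Duality]\label{lem:dual}
For every array $c(i,a)$ there is a supermodular $\theta\ge c$ such that, with maxima taken over fractional arrangements,
\[
\max_\nu\sum_{i,a}\nu_i(a)c(i,a)=\max_\nu\sum_{i,a}\nu_i(a)\theta(i,a)=\sum_i\theta(i,\pi(i)).
\]
\end{Lemma}
\begin{proof}
The dual of the first linear program minimizes $\sum_i\theta(i,\pi(i))$ over the functions
\[
\theta(i,a)=\alpha_i+\beta_a-\sum_{j\ge i,\ b\ge a}\mu_{jb},\qquad\mu\ge0,
\]
that satisfy $\theta\ge c$. Each such function is supermodular, and its second maximum is attained at $\pi$.
\end{proof}

The next lemma is a standard fact from~\cite{Top78}.

\begin{Lemma}[Composition]\label{lem:comp}
If $\theta(i,v)$ is supermodular and $c(v',u)-c(v,u)$ is nonincreasing in $u$ whenever $v'>v$, then $\psi(i,u)=\min_v[\theta(i,v)+c(v,u)]$ is supermodular.
\end{Lemma}
\begin{proof}
Let $i<i'$ and $u<u'$, and let $v,v'$ be minimizers for $(i,u)$ and $(i',u')$. If $v\le v'$, use $v'$ for $(i,u')$ and $v$ for $(i',u)$. Otherwise use $v$ for $(i,u')$ and $v'$ for $(i',u)$. Either way, $\psi(i,u')+\psi(i',u)\le\psi(i,u)+\psi(i',u')$.
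\end{proof}

We use two kinds of grid: $U=\{\sqrt y:y=0,\ldots,M\}$ with $M\le2k$, and $U=\{0,1/k,2/k,\ldots,k\}$. The next proof is a form of Maurey's random sparsification.

\begin{Lemma}[Short descriptions]\label{lem:sparse}
Let $\psi$ be supermodular on $[k]\times U$, with $|\psi(i,u)-\psi(i,u')|\lesssim|u-u'|$, and let $1\le r\le k$. There is a random function $\tilde\psi$ with
\[
\E\tilde\psi(i,u)=\psi(i,u)-\psi(i,0),\qquad|\tilde\psi(i,u)-\E\tilde\psi(i,u)|\le u/r,
\]
that is determined by $U$, $r$, and a list of integers of size $k^{O(1)}$ with expected length $\lesssim r$.
\end{Lemma}
\begin{proof}
Set $\tilde\psi(i,0)=0$, and treat each of the $O(L)$ nonempty sets $U_g=U\cap(2^{g-1},2^g]$ separately. The increment of $\psi(i,\cdot)$ between consecutive grid points is monotone in $i$ and is $\lesssim$ their distance in absolute value. Hence, on $[k]\times U_g$, the function $\psi(i,u)-\psi(i,0)$ is a linear combination of indicators $\one\{i\ge j,u\ge v\}$ whose coefficients have absolute sum $\lesssim2^g$.

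A \emph{dyadic rectangle} is a product of two dyadic intervals of indices. Each indicator above is a sum of $O(L^2)$ indicators of dyadic rectangles, and each point lies in at most $K=O(L^2)$ of them. We obtain an expansion $\sum_\rho c_\rho\one_\rho$ with $\sum_\rho|c_\rho|\lesssim2^g$.

Round each $c_\rho$ at random, without bias, to a neighboring multiple of $\eta=2^{g-1}/(Kr)$. The error at $(i,u)$ is at most $K\eta\le u/r$. The expected number of nonzero coefficients is at most $\sum_\rho|c_\rho|/\eta\lesssim r$. List their rectangles and their values divided by $\eta$.
\end{proof}

We call a function specified by such a list a \emph{template}.

\subsection{Balancing Random Vectors}

The following proof adapts the walk of~\cite{ALS21} to general distributions, and keeps track of its relative entropy.

\begin{Lemma}[Balancing]\label{lem:balance}
Let $V_1,\ldots,V_k$ be independent centered random vectors with $\|V_i\|_2\le1$ and $\sum_i\E\|V_i\|_2^2\le s$. Let $K$ be the dimension plus the total size of their supports, and let $B=8\ln(4K)$. Then
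\[
\Pr\Big(\big\|\textstyle\sum_iV_i\big\|_\infty\le B\Big)\ge\frac14e^{-2s}.
\]
\end{Lemma}
\begin{proof}
Let $Z_i=V_1+\cdots+V_i$, and let $\Sigma_i$ be the covariance matrix of $V_i$. Define a new law $\rho$ sequentially. If $|\langle Z_{i-1},v\rangle|\le B$ for all $v$ in the support of $V_i$, draw $V_i$ with density $1-\langle Z_{i-1},V_i\rangle/B$ relative to its original law. Otherwise declare failure, and draw all remaining vectors from their original laws.

Before failure, the density is at most $2$ and the conditional mean of $V_i$ is $-\Sigma_iZ_{i-1}/B$. For $\|u\|_2\le1$, put $u'=u-\Sigma_iu/B$. Since $e^x\le1+x+x^2$ on $[-1,1]$,
\[
\E_\rho\big[e^{\langle u,Z_i\rangle}\mid Z_{i-1}\big]\le e^{\langle u',Z_{i-1}\rangle+2\langle u,\Sigma_iu\rangle},
\qquad
\|u'\|_2^2\le\|u\|_2^2-\langle u,\Sigma_iu\rangle/B.
\]
By induction, $\E_\rho[e^{\langle u,Z_i\rangle};\text{ no failure so far}]\le e^{2B\|u\|_2^2}$. Take $u=\pm v/4$, for $v$ a support point or a coordinate vector. Markov's inequality and a union bound show that, with $\rho$-probability at least $1-2Ke^{-B/8}=1/2$, there is no failure and $\|Z_k\|_\infty\le B$.

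Let $e_i=\E_\rho[\langle Z_{i-1},\Sigma_iZ_{i-1}\rangle;\text{ step }i\text{ is tilted}]$. Then
\[
\E_\rho\|Z_i\|_2^2\le\E_\rho\|Z_{i-1}\|_2^2-2e_i/B+2\E\|V_i\|_2^2,
\]
so $\sum_ie_i\le Bs$. Bounding the divergence of each step by its $\chi^2$ divergence gives $D(\rho\|\Pr)\le\sum_ie_i/B^2\le s$. By data processing, an event $E$ with $\rho(E)\ge1/2$ has $\frac12\ln(1/\Pr(E))\le s+\ln2$.
\end{proof}

\section{The Poisson Model}\label{sec:poisson}

\subsection{The Poisson Distribution}

Write $\poi(\lambda)$ for the Poisson distribution and $\poi(\lambda,y)=e^{-\lambda}\lambda^y/y!$. Call $(\lambda,y)$ \emph{typical} if $\poi(\lambda,y)\ge k^{-12}$. Define
\[
\omega(\lambda)=\sqrt{\lambda^*}+\ln\lambda^*,\qquad\text{where }\lambda^*=\max\{\lambda,2k^{-13}\}.
\]

\begin{Lemma}\label{lem:poi}
Let $\lambda\le2k$. Then $\poi(\lambda,\lfloor\lambda\rfloor)\ge k^{-2}$. If $(\lambda,y)$ is typical, the following hold.
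\begin{enumerate}
\item $|\sqrt y-\sqrt\lambda|\lesssim1$, so $|y-\lambda|\lesssim1+\sqrt\lambda$. If $y\ge1$, then $\lambda\ge k^{-12}$.
\item If $|\sqrt{y'}-\sqrt y|<1$, then $|\ln\poi(\lambda,y')-\ln\poi(\lambda,y)|\lesssim|\sqrt{y'}-\sqrt y|$.
\item If $|\omega(\lambda')-\omega(\lambda)|\le1$, then $|\ln\poi(\lambda',y)-\ln\poi(\lambda,y)|\lesssim|\omega(\lambda')-\omega(\lambda)|+k^{-12}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Half of the mass lies on the at most $4k+1$ integers in $[0,2\lambda]$, which bounds the mass of the mode. Part 1 follows from $\poi(\lambda,y)\le e^{-(\sqrt y-\sqrt\lambda)^2}$, and from $\poi(\lambda,y)\le\lambda$ for $y\ge1$.

In part 2 we may assume $y\ne y'$, so both are positive and $\lambda\ge k^{-12}$. For $z$ between them, $|\sqrt z-\sqrt\lambda|\lesssim1$. If $\sqrt z\ge2|\sqrt z-\sqrt\lambda|$, this gives $|\ln(\lambda/z)|\lesssim1/\sqrt z$. Otherwise $z\lesssim1$ and $|\ln(\lambda/z)|\lesssim1$, so the same bound holds. Sum it over $z$.

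In part 3, if $y=0$ then $\lambda\lesssim1$ and the difference is $|\lambda'-\lambda|$, which obeys the bound. If $y\ge1$, both means exceed $2k^{-13}$. For $x$ between them, the derivative of $\ln\poi(x,y)$ has absolute value $|y-x|/x\lesssim(1+\sqrt x)/x\lesssim\omega'(x)$.
\end{proof}

Let $P_\lambda$ be the law of $\min\{Y,2n\}$ for $Y\sim\poi(\lambda)$. The truncation serves only to keep sets finite. With $u=\sqrt{1+\lambda}-1$ and $u'=\sqrt{1+\lambda'}-1$, the coupling and Hellinger bounds give
\begin{equation}\label{eq:tv}
\mathrm{TV}(P_\lambda,P_{\lambda'})\le\min\big\{|\lambda-\lambda'|,\,|\sqrt\lambda-\sqrt{\lambda'}|\big\}\le3|u-u'|.
\end{equation}
Let $\cQ$ be the set of distributions on $\{0,\ldots,2n\}$ whose masses are all at least $k^{-3}$. By mixing with the uniform distribution, any distribution on this set can be moved into $\cQ$ while adding at most $6/k^2$ to each codelength. For $q\in\cQ$, define the cross entropy
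\[
C_q(u)=\E_{Y\sim P_\lambda}\ln\frac1{q(Y)},\qquad\lambda=(1+u)^2-1.
\]
By~\eqref{eq:tv}, $C_q$ is $9L$-Lipschitz.

\subsection{The Code}

Fix a prefix code for finite lists of integers in which an entry $z$ takes $O(\ln(2+|z|))$ bits. For each power of two $k\ge\max\{n,16\}$, a list specifies a distribution on vectors $(m_1,\ldots,m_k)$ by one of three rules.
\begin{enumerate}
\item The list gives $r$, $M$, a set $H\subseteq[k]$, the values $m_i$ for $i\in H$, and a template $\tilde\psi$ on the first grid. The other coordinates are independent, with laws $\tilde q_i(y)\propto e^{-\tilde\psi(i,\sqrt y)}$ on $\{0,\ldots,M\}$.
\item The list gives $r$, the values $m_1,\ldots,m_r$, and the total of each block $(2^gr,2^{g+1}r]\cap[k]$, $g\ge0$. Within a block, the coordinates are multinomial with equal probabilities.
\item The list gives $r$, a set $H\subseteq[k]$, and a template $\tilde\psi$ on the second grid $U$. The coordinates are independent, with laws $\tilde q_i$. For $i\in H$ the law is uniform on $\{0,\ldots,2n\}$. Otherwise it is a fixed minimizer over $q\in\cQ$ of
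\[
\max_{u\in U}\big[C_q(u)-\tilde\psi(i,u)-u/r\big].
\]
\end{enumerate}
Let $Q_k$ be the sum of all these distributions, each multiplied by the Kraft weight of its list. A list of $\lesssim r$ integers of size $k^{O(1)}$ has weight $e^{-\tO(r)}$. Our code is
\[
Q(m)=\sum_k\frac1{(\log_2k)^2}\,Q_k(m_1,\ldots,m_k)\prod_{i>k}\poi(w_i,m_i).
\]
It is a sub-probability on types. Note that $\sum_{i>k}w_i\le1$.

\subsection{Poisson and Fixed-Length Sampling}

\begin{Lemma}\label{lem:fixed}
\begin{enumerate}
\item Let $np_i\le w_i$ for $i>k$, and let $q_1,\ldots,q_k\in\cQ$. The code $Q'(m)=\prod_{i\le k}q_i(m_i)\prod_{i>k}\poi(w_i,m_i)$ satisfies
\[
D(p^n\|Q')\le\sum_{i\le k}D(P_{np_i}\|q_i)+O(L).
\]
\item Let $p$ be random with finitely many values. Given $p$, let $Y_i\sim\poi(np_i)$ be independent. Every code $Q'$ satisfies $\E D(p^n\|Q')\ge I(p;X^n)\ge I(p;Y)$.
\end{enumerate}
\end{Lemma}
\begin{proof}
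For part 1, write $\mult(p,m)=\prod_i\poi(np_i,m_i)/\poi(n,n)$. The denominator and the symbols $i>k$ contribute at most $O(L)$ to the log-ratio. Symbol $i\le k$ contributes at most $\phi_i(m_i)$, where
\[
\phi_i(y)=\ln\frac{\max\{P_{np_i}(y),k^{-3}\}}{q_i(y)}\in[-3L,3L].
\]
The binomial law of $m_i$ is within total variation $p_i$ of $P_{np_i}$~\cite{BH84}. Therefore
\[
\E\phi_i(m_i)\le D(P_{np_i}\|q_i)+(2n+1)k^{-3}+6Lp_i,
\]
and we sum over $i$.

The first inequality of part 2 is standard. For the second, $I(p;X^N)$ is concave in $N$, and $Y$ is distributed as the type of $X^N$ for an independent $N\sim\poi(n)$. Apply Jensen's inequality.
\end{proof}

\section{The Worst-Case Redundancy of Shifted Classes}

\subsection{A Concave Program}

Let $1\le n\le k$, and let $v$ be a nonzero nonnegative vector over $[k]$ with labels $\pi$. Consider laws $\nu_i$ of pairs $(A_i,Y_i)\in[k]\times\{0,\ldots,2n\}$ such that the laws of the $A_i$ form a fractional arrangement and $\sum_i\E Y_i=n$. Define
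\begin{equation}\label{eq:wF}
\wF(v)=\ln n!+\max_\nu\sum_{i=1}^k\bigg(H(Y_i)+\E\ln\frac{v_{(A_i)}^{Y_i}}{Y_i!}\bigg),
\end{equation}
with $0^0=1$. We compare this with the Shtarkov sum
\[
S(v)=\sum_{|m|=n}\max_{\tau\preceq\pi}\mult(v^\tau,m).
\]
Fix a maximizer $\nu$, let $q_i$ be the law of $Y_i$, and set $\delta=k^{-10}$.

\begin{Lemma}\label{lem:kkt}
Let $v$ be strictly positive. There are $t>0$ and a supermodular $\theta$ such that, with
\[
\lambda_a=tv_{(a)},\qquad h_i(a,y)=\ln\frac{\poi(\lambda_a,y)}{q_i(y)},\qquad\kappa=\ln\big(n!\,t^{-n}e^{t|v|}\big),
\]
the following hold.
\begin{enumerate}
\item $h_i(a,y)\le\theta(i,a)$, with equality if $\nu_i(a,y)>0$.
\item $\wF(v)-\kappa=\sum_i\E h_i(A_i,Y_i)=\sum_i\theta(i,\pi(i))$.
\item $\sum_a\lambda_a\le2n$.
\item If $\nu_i(a,y)>0$ and $q_i(y)\ge\delta$, then $(\lambda_a,y)$ is typical.
\end{enumerate}
\end{Lemma}
\begin{proof}
Some feasible point gives every $Y_i$ full support, and entropy has infinite slope at zero. Hence all $q_i(y)$ are positive, and $\nu$ maximizes the linearization of the objective at $\nu$. Remove the constraint $\sum_i\E Y_i=n$ from this linear program with a multiplier $\ln t$. Then $\nu$ maximizes $\sum_i\E h_i(A_i,Y_i)$, with $h_i$ held fixed, subject to the remaining constraints. Lemma~\ref{lem:dual}, applied to $c(i,a)=\max_yh_i(a,y)$, gives part 1 and the second equality of part 2. The first equality follows by substitution.

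By part 1, whenever $\nu_i(a,y)>0$,
\begin{equation}\label{eq:ratio}
\frac{q_i(y')}{q_i(y)}\ge\frac{\poi(\lambda_a,y')}{\poi(\lambda_a,y)}\qquad\text{for all }y'\le2n.
\end{equation}
Taking $y'=y+1$ gives $\lambda_aq_i(y)\le(y+1)q_i(y+1)$, and so $\E[\lambda_{A_i};Y_i<2n]\le\E Y_i$. Sum over $i$. Each label has total mass $1$, and $\sum_iq_i(2n)\le1/2$, so part 3 follows. For part 4, take $y'=\lfloor\lambda_a\rfloor$ in~\eqref{eq:ratio}.
\end{proof}

For every permutation $\tau$ and every type with $|m|=n$,
\begin{equation}\label{eq:mult}
\mult(v^\tau,m)=e^\kappa\prod_i\poi(\lambda_{\tau(i)},m_i).
\end{equation}
For $1\le r\le k$, let $d=\min\{k,2r^3\}$. Call $v$ \emph{$r$-light} if it is strictly positive and
\[
n\,a\,v_{(a)}\le r^3|v|\quad\text{for }a\ge r,\qquad v_{(a)}\le k^{-14}|v|\quad\text{for }a>d.
\]
Since $t|v|\le2n$, an $r$-light vector has
\begin{equation}\label{eq:light}
\lambda_a\le2r^3/a\quad\text{for }a\ge r,\qquad\lambda_a\le2k^{-13}\quad\text{for }a>d.
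\end{equation}
In particular, a typical pair $(\lambda_a,y)$ with $a>d$ has $y=0$.

\subsection{Upper Bound}

\begin{Lemma}\label{lem:upper}
Let $v$ be $r$-light. If $|m|=n$ and at most $2r$ entries of $m$ exceed $r^2$, then
\[
\ln\frac{\mult(v,m)}{Q_k(m)}\le\wF(v)+\tO(r).
\]
\end{Lemma}
\begin{proof}
By~\eqref{eq:mult} and Lemma~\ref{lem:kkt}, $\mult(v,m)\le e^{\wF(v)}\prod_iq_i(m_i)$. It remains to approximate the $q_i$ by Rule~1.

The function $-\ln q_i(y)=\min_a[\theta(i,a)-\ln\poi(\lambda_a,y)]$ is supermodular by Lemma~\ref{lem:comp}. So is the $G$-Lipschitz function
\[
\psi(i,\sqrt y)=\min_{y'\le2n}\big[-\ln q_i(y')+G|\sqrt y-\sqrt{y'}|\big].
\]
Put $z_i(y)=e^{-\psi(i,\sqrt y)}$. We claim that for a suitable $G$ with $10L\le G\lesssim1$,
\[
q_i(y)\le z_i(y)\le\max\{q_i(y),\delta\}.
\]
The first inequality is clear. For the second, let $y'$ be the minimizer. If $q_i(y')<\delta$ or $|\sqrt y-\sqrt{y'}|\ge1$, then $z_i(y)\le\delta$. Otherwise choose $a$ with $\nu_i(a,y')>0$. The pair $(\lambda_a,y')$ is typical, so~\eqref{eq:ratio} and Lemma~\ref{lem:poi}(2) give $q_i(y)\ge q_i(y')e^{-G|\sqrt y-\sqrt{y'}|}=z_i(y)$.

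Apply Lemma~\ref{lem:sparse} with $M=\min\{r^2,2n\}$, and let $H=\{i:m_i>M\}$. The rounding error $e(i,y)$ is centered, and $|e(i,y)|\le\sqrt y/r\le1$, so $\E e^{-e(i,y)}\le1+y/r^2$. For $i\notin H$, Jensen's inequality over the rounding gives
\begin{align*}
\E\ln\tilde q_i(m_i)&\ge\ln z_i(m_i)-\ln\sum_{y\le M}z_i(y)(1+y/r^2)\\
&\ge\ln q_i(m_i)-\E\min\{Y_i/r^2,1\}-6k\delta.
\end{align*}
We bound $\sum_i\E\min\{Y_i/r^2,1\}$. Outcomes with $\nu_i(a,y)<\delta$ contribute at most $1$ in total, and labels $a\le r$ contribute at most $r$. The remaining outcomes are typical. By~\eqref{eq:light}, they contribute
\[
\lesssim r^{-2}\sum_{r<a\le d}(1+\lambda_a)\lesssim r.
\]
The expected length of the list, including $H$ and its multiplicities, is also $\lesssim r$. Hence some outcome of the rounding shows that $Q_k(m)\ge e^{-\tO(r)}\prod_iq_i(m_i)$.
\end{proof}

\subsection{Lower Bound}

\begin{Lemma}\label{lem:lower}
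If $v$ is $r$-light, then $\ln S(v)\ge\wF(v)-\tO(r)$.
\end{Lemma}
\begin{proof}
We sample from $\nu$, and turn a large set of samples into valid pairs $(\tau,m)$. Let $\Theta=\wF(v)-\kappa$ and $\Lambda=\sum_{a\le r}\lambda_a$.

\medskip\noindent\emph{Sampling.}
Draw $(A_i,Y_i)$ independently from $\nu_i$, conditioned on the outcomes of mass at least $\delta$. These outcomes are typical and have $|h_i|\le12L$.

The conditioning removes mass at most $3k^{-8}$ per symbol, so it increases the probability of any event by a factor of at most $2$. It changes the mean of any sum of $k$ one-symbol terms bounded by $2k$ by less than $1$. It lowers the mean of $\sum_ih_i$ by at most $1$, because $h_i(a,y)\le\ln(1/\nu_i(a,y))$ on the removed outcomes. Some remaining outcome has $y\ge1$, so $\Lambda\ge k^{-12}$.

Put $\sigma(i)=A_i$ and $X_i=(Y_i-\lambda_{A_i})\one\{A_i>r\}$. The labels $a\le r$ contribute $\lesssim\sum_{a\le r}(1+\sqrt{\lambda_a})$ to $\sum_i\E|Y_i-\lambda_{A_i}|$. Therefore
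\begin{equation}\label{eq:meanX}
\sum_i\E X_i=n-\sum_a\lambda_a+\tO\big(r+\sqrt{r\Lambda}\big).
\end{equation}

\medskip\noindent\emph{Balancing.}
Associate with symbol $i$ a vector with the following coordinates.
\begin{itemize}
\item $\one\{i\in I,A_i\in J\}/\max\{1,\sqrt{2^g/r}\}$, for each $g$ with $2^g\le d$ and all dyadic intervals $I\subseteq[k]$ and $J\subseteq[2^g,2^{g+1})$.
\item $h_i(A_i,Y_i)/r$.
\item $X_i/(r\sqrt{1+\lambda_r})$.
\end{itemize}
Each vector has norm $\lesssim1$, and the sum of all the variances is $\lesssim r$. For the first group of coordinates, this is because the labels in $[2^g,2^{g+1})$ have total mass $O(2^g)$. For the last two, $h_i$ and $X_i$ are constant to within $k^{-12}$ on the event $A_i>d$, while $\sum_i\Pr(A_i\le d)\le2d\le4r^3$.

Center the vectors, rescale them by a power of $L$, and apply Lemma~\ref{lem:balance}. Each count $N_\sigma(j,a)$ with $a\le d$ is a sum of $O(L^2)$ dyadic counts. We obtain an event $E$ of probability $e^{-\tO(r)}$ on which
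\begin{gather*}
|N_\sigma(j,a)-N_\nu(j,a)|\lesssim\max\{1,\sqrt{a/r}\}\quad\text{for all }j\text{ and }a\le d,\\
\sum_ih_i(A_i,Y_i)\ge\Theta-\tO(r),\qquad
\Big|\sum_i(X_i-\E X_i)\Big|\lesssim r\sqrt{1+\lambda_r}\le r+\sqrt{r\Lambda}.
\end{gather*}

\medskip\noindent\emph{Repairing the labels.}
Fix an outcome in $E$, and take $\tau\preceq\pi$ from Lemma~\ref{lem:repair}. Let $\Delta_i=|\omega(\lambda_{\sigma(i)})-\omega(\lambda_{\tau(i)})|$. Since $\omega(\lambda_a)$ is nonincreasing in $a$ and constant for $a>d$,
\[
\sum_{i:\ \sigma(i),\tau(i)>r}\Delta_i\ \lesssim\sum_{r<a\le\min\{d,k-1\}}\sqrt{a/r}\,\big(\omega(\lambda_a)-\omega(\lambda_{a+1})\big)\ \lesssim\ r.
\]
Indeed, the logarithmic part of $\omega$ contributes $\lesssim\sqrt{d/r}$. By~\eqref{eq:light}, the square-root part contributes $\lesssim\sqrt{b/r}\sqrt{r^3/b}=r$ on each interval $[b,2b)$ with $b\ge r$.

Call $i$ \emph{stable} if $\sigma(i),\tau(i)>r$ and $\Delta_i\le1$. The number of unstable symbols is $\lesssim r$. Set $m_i=Y_i$ for stable symbols, and $m_i=\lfloor\lambda_{\tau(i)}\rfloor$ for unstable symbols with $\tau(i)>r$. By Lemma~\ref{lem:poi},
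\begin{equation}\label{eq:keep}
\prod_{\tau(i)>r}\poi(\lambda_{\tau(i)},m_i)\ge e^{-\tO(r)}\prod_i\poi(\lambda_{A_i},Y_i)\ge e^{\Theta-\tO(r)}\prod_iq_i(Y_i).
\end{equation}

\medskip\noindent\emph{Repairing the length.}
Compare $(m_i-\lambda_{\tau(i)})\one\{\tau(i)>r\}$ with $X_i$. Their difference is $\lesssim\sqrt{1+\lambda_r}$ for an unstable symbol, and $\lesssim\sqrt{1+\lambda_r}\,\Delta_i+k^{-12}$ for a stable one. Together with~\eqref{eq:meanX}, this shows that $n_0=n-\sum_{\tau(i)>r}m_i$ satisfies
\[
|n_0-\Lambda|\lesssim r+\sqrt{r\Lambda}.
\]
If $n_0<0$, the bound forces $|n_0|\lesssim r$. In that case delete $|n_0|$ occurrences and reset $n_0$ to $0$. Each deletion loses a factor of at most $2n$, so~\eqref{eq:keep} and the last display remain valid.

By Stirling's formula,
\[
-\ln\poi(\Lambda,n_0)\le O(L)+n_0\ln(n_0/\Lambda)-n_0+\Lambda\lesssim r.
\]
For $\Lambda\ge r$, the last step uses the upper bound $(n_0-\Lambda)^2/\Lambda$ on the last three terms. For $\Lambda<r$, it uses $n_0\lesssim r$ and $\Lambda\ge k^{-12}$.

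There are at most $(n+1)^r$ ways to divide $n_0$ among the symbols with $\tau(i)\le r$, and their Poisson probabilities sum to $\poi(\Lambda,n_0)$. Choose the most likely one. Now $|m|=n$, the vectors $m$ and $Y$ differ in $\lesssim r$ coordinates, and by~\eqref{eq:mult},
\[
\mult(v^\tau,m)\ge e^{\wF(v)-\tO(r)}\prod_iq_i(Y_i).
\]

\medskip\noindent\emph{Counting.}
For each vector $Y$ that occurs in $E$, fix one such pair $(\tau,m)$. The sum of $\prod_iq_i(Y_i)$ over these vectors is at least $\Pr(E)/2$, and each $m$ comes from at most $e^{\tO(r)}$ of them. Summing the last display proves the lemma.
\end{proof}

\subsection{General Shifted Classes}

\begin{Theorem}\label{thm:worst}
For every $n$ and every shifted class $\cP$ with range $k$,
\[
\wred(\cP^n,Q)\le\wred(\cP^n)+\tO(r_3).
\]
\end{Theorem}
\begin{proof}
Fix $p\in\cP$ and a type $m$ of positive probability. Let $m'=(m_1,\ldots,m_k)$ and $n'=|m'|$. Since $np_i\le w_i$ for $i>k$,
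\[
\mult(p,m)\le\mult(p,m')\prod_{i>k}\frac{(np_i)^{m_i}}{m_i!}\le e\cdot\mult(p,m')\prod_{i>k}\poi(w_i,m_i).
\]
Put $r=2r_3\le k$. It suffices to show that $\mult(p,m')\le e^{\tO(r)}S(\cP^n)\,Q_k(m')$. Let $D=\sum_{r<i\le k}m_i$.

\medskip\noindent\emph{Case 1: $1\le D\le r^3$.}
Let $v$ agree with $p$ on $[r]$ and on the support of $m'$, and vanish elsewhere. Then $v$ has at most $2r^3$ nonzero entries, and at most $2r$ entries of $m'$ exceed $r^2$. Moreover $n\,a\,v_{(a)}\le r^3|v|$ for $a\ge r$. If $T(r_3)\le1/2$, this follows from $|v|\ge1/2$ and $av_{(a)}\le2T(r_3)$. Otherwise it follows from $n\le2r_3^3$ and $av_{(a)}\le|v|$.

Let $v^\epsilon$ be $v$ with its zeros replaced by $\epsilon$. For small $\epsilon>0$, this vector is $r$-light and has the same labels as $v$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}, at length $n'$, give
\[
\mult(p,m')=\mult(v^\epsilon,m')\le e^{\tO(r)}S(v^\epsilon)\,Q_k(m').
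\]
As $\epsilon\to0$, $S(v^\epsilon)\to S(v)$. By Lemma~\ref{lem:rearr}, $S(v)\le S(\cP^{n'})\le S(\cP^n)$.

\medskip\noindent\emph{Case 2: $D=0$ or $D>r^3$.}
We use Rule~2. Let $\bar f_i=f_{2^gr}$ on the block $(2^gr,2^{g+1}r]$, and let $F=n\sum_{r<i\le k}\bar f_i$. If $D>r^3$, then $n>r_3^3$, so $T(r_3)<1$. As $f$ is nonincreasing,
\[
F\le2n\sum_{i>r_3}f_i\le2r_3^3\le D/e.
\]
Thus $F^D/D!\le1$ both when $D=0$ and when $D>r^3$. Let $Q'(m')$ be the probability that Rule~2 assigns to $m'$ when the list gives its actual values and totals. Then
\[
\mult(p,m')\le\prod_{r<i\le k}\frac{(n\bar f_i)^{m_i}}{m_i!}\le\frac{F^D}{D!}\,Q'(m')\le e^{\tO(r)}Q_k(m').
\]
Since $S(\cP^n)\ge1$, this completes the proof.
\end{proof}

\section{The Expected Redundancy of Shifted Classes}

For a distribution $p$, let $\pi$ be the labels of $(p_1,\ldots,p_k)$, and now let $\lambda_a=np_{(a)}$. For a fractional arrangement $\nu$, draw $A_i\sim\nu_i$ and $Y_i\sim P_{\lambda_{A_i}}$. Define
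\begin{equation}\label{eq:eF}
\eF(p)=\max_\nu\sum_{i=1}^kI(A_i;Y_i)=\max_\nu\sum_{i=1}^kH(Y_i)-H_0,
\qquad H_0=\sum_aH(P_{\lambda_a}).
\end{equation}

\begin{Theorem}\label{thm:exp}
For every $n$, every shifted class $\cP$ with range $k$, and every $p\in\cP$,
\[
D(p^n\|Q)-\tO(r_2)\le\eF(p)\le\ered(\cP^n)+\tO(r_2).
\]
In particular, $\ered(\cP^n,Q)\le\ered(\cP^n)+\tO(r_2)$.
\end{Theorem}
\begin{proof}
Put $r=r_2$. Then $\sum_{a>r}\lambda_a\le nT(r)\le r^2$, and so $a\lambda_a\le2r^2$ for $a\ge2r$.

\medskip\noindent\emph{The right inequality.}
Draw $\sigma(i)\sim\nu_i$ independently, where $\nu$ is optimal. By Bernstein's inequality, with probability at least $1-1/k$ we have $|N_\sigma(j,a)-N_\nu(j,a)|\lesssim\sqrt a$ for all $j,a$. On this event take $\tau$ from Lemma~\ref{lem:repair} with $d=k$. Otherwise take $\tau=\pi$.

Given $\sigma$, couple $Y_i\sim P_{\lambda_{\sigma(i)}}$ and $Y_i'\sim P_{\lambda_{\tau(i)}}$ maximally, independently over $i$. The expected number of symbols with $\sigma(i)\le2r$ or $\tau(i)\le2r$ is $4r$ at most. By~\eqref{eq:tv}, the expected Hamming distance between $Y$ and $Y'$ is therefore
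\[
\lesssim r+\sum_{2r<a<k}\sqrt a\,\big(\sqrt{\lambda_a}-\sqrt{\lambda_{a+1}}\big)\lesssim r,
\]
where we again sum over dyadic intervals. Each disagreement can be described with $O(L)$ nats, so $H(Y')\ge H(Y)-\tO(r)$.

The $Y_i$ are independent, so $H(Y)=\eF(p)+H_0$, while $H(Y'\mid\tau)=H_0$. Hence $I(\tau;Y')\ge\eF(p)-\tO(r)$. By Lemma~\ref{lem:rearr}, rearranging the first $k$ entries of $p$ according to $\tau$ gives a random member of $\cP$. Lemma~\ref{lem:fixed}(2) now gives the inequality.

\medskip\noindent\emph{The left inequality.}
Let $u_a=\sqrt{1+\lambda_a}-1\le\lambda_a/2$. Entropy is the smallest cross entropy, and restricting to $\cQ$ costs at most $6/k^2$ per symbol. By the minimax theorem, there are $q_1,\ldots,q_k\in\cQ$ with
\[
\max_\nu\sum_{i,a}\nu_i(a)C_{q_i}(u_a)\le\eF(p)+H_0+1.
\]
Lemma~\ref{lem:dual} gives a supermodular $\theta(i,a)\ge C_{q_i}(u_a)\ge0$ with $\sum_i\theta(i,\pi(i))\le\eF(p)+H_0+1$. Define
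\[
\psi(i,u)=\min_a\big[\theta(i,a)+9L|u-u_a|\big].
\]
This function is supermodular by Lemma~\ref{lem:comp}, and it is $9L$-Lipschitz. Since $C_{q_i}$ is $9L$-Lipschitz too, $\psi(i,u)\ge C_{q_i}(u)$ for all $u$.

Use Rule~3 with $H=\{i:\pi(i)\le r\}$ and a template from Lemma~\ref{lem:sparse} whose list has length $\lesssim r$. At $q=q_i$, the maximum in Rule~3 is at most $\psi(i,0)$. Hence for $i\notin H$ and every grid point $u$,
\[
C_{\tilde q_i}(u)\le\psi(i,0)+\tilde\psi(i,u)+u/r\le\psi(i,u)+2u/r.
\]
Rounding $u_{\pi(i)}$ down to the grid yields
\[
C_{\tilde q_i}(u_{\pi(i)})\le\theta(i,\pi(i))+\lambda_{\pi(i)}/r+18L/k.
\]
Each $i\in H$ has cross entropy $O(L)$. Summing over $i$ and subtracting $H_0$,
\[
\sum_{i\le k}D(P_{np_i}\|\tilde q_i)\le\eF(p)+\tO(r).
\]
Apply Lemma~\ref{lem:fixed}(1), and add the cost $\tO(r)$ of the list.
\end{proof}

\section{Single-Letter Formulas and Power Laws}

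Each term of~\eqref{eq:wF} and~\eqref{eq:eF} involves a single symbol, and both are concave programs with $k^{O(1)}$ variables and linear constraints. They characterize the redundancy of every shifted class. Write $p_J$ for the vector that agrees with $p$ on $J$ and is zero elsewhere.

\begin{Theorem}\label{thm:formula}
Let $k\ge\max\{n,16\}$ be a power of two. Every shifted class $\cP\subseteq\cD_k$ satisfies
\[
\wred(\cP^n)=\sup_{p\in\cP}\ \max_{|J|\le n,\ p_J\ne0}\wF(p_J)+\tO(n^{1/3}),
\qquad
\ered(\cP^n)=\sup_{p\in\cP}\eF(p)+\tO(n^{1/2}).
\]
\end{Theorem}
\begin{proof}
The second formula follows from Theorem~\ref{thm:exp}. For the first, let $r=\lceil n^{1/3}\rceil$ and $v=p_J$. The vector $v^\epsilon$ is $r$-light for small $\epsilon$. As $\epsilon\downarrow0$, the objective in~\eqref{eq:wF} is a decreasing family of continuous functions on a fixed compact set, so $\wF(v^\epsilon)\downarrow\wF(v)$.

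Lemmas~\ref{lem:lower} and~\ref{lem:rearr} give $\wF(v)\le\wred(\cP^n)+\tO(r)$. Conversely, any type $m$ with $|m|=n$ has at most $r$ entries above $r^2$. Taking $J$ to be its support, Lemma~\ref{lem:upper} gives $\ln(\mult(p,m)/Q_k(m))\le\wF(p_J)+\tO(r)$.
\end{proof}

For the power-law envelope class $\mathcal E=\{p:p_i\le c\,i^{-\alpha}\}$, the additive terms are polynomially smaller than the redundancy.

\begin{Corollary}\label{cor:power}
Fix $\alpha>1$ and $c$ with $c\sum_ii^{-\alpha}>1$. Uniformly over all shifted $\cP\subseteq\mathcal E$,
\[
\wred(\cP^n,Q)\le\wred(\cP^n)+n^{\frac1{\alpha+2}+o(1)},\qquad
\ered(\cP^n,Q)\le\ered(\cP^n)+n^{\frac1{\alpha+1}+o(1)}.
\]
In particular, $Q$ attains both redundancies of $\mathcal E$ to within a factor $1+n^{-\Omega(1)}$.
\end{Corollary}
\begin{proof}
There is a range $k=n^{O(1)}$, and $T(r)=O(r^{1-\alpha})$. Hence $r_\gamma=O(n^{1/(\alpha+\gamma-1)})$. Both redundancies of $\mathcal E$ have order $n^{1/\alpha}$~\cite{BGG09,AJOS14,BBG16}.
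\end{proof}

\section{The Price of Adaptation}

Define
\[
\hat\Delta_n=\inf_{Q'}\sup_\cP\big[\wred(\cP^n,Q')-\wred(\cP^n)\big],\qquad
\overline\Delta_n=\inf_{Q'}\sup_\cP\big[\ered(\cP^n,Q')-\ered(\cP^n)\big],
\]
where $\cP$ runs over the nonempty shifted subclasses of $\cD_n$.

\begin{Theorem}\label{thm:price}
$\hat\Delta_n=n^{1/3+o(1)}$ and $\overline\Delta_n=n^{1/2+o(1)}$.
\end{Theorem}

Theorems~\ref{thm:worst} and~\ref{thm:exp} give the upper bounds. Both lower bounds use $s$ independent uniform signs $\xi_1,\ldots,\xi_s$. If each sign can be recovered from an observation with error probability at most $0.1$, then by Fano's inequality the observation carries at least $s/3$ nats about $\xi$.

\subsection{Worst-Case Redundancy}

A single monotone distribution is a shifted class with redundancy zero. Thus $\hat\Delta_n$ is at least the redundancy of the monotone class, which is known to be $\Omega(n^{1/3})$~\cite{Sha13}. We include the short argument.

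For $i\le2s$, give symbol $i$ weight $4(2s+1-i)$. Add $\xi_b$ to the weight of symbol $2b-1$, subtract it from that of symbol $2b$, and divide by $Z=4s(2s+1)$. The result is monotone. By Chebyshev's inequality, the multiplicity of $2b$ determines $\xi_b$ with error probability at most $(8s+1)Z/n$. This is at most $0.1$ for some $s=\Omega(n^{1/3})$, and then $\hat\Delta_n\ge I(\xi;X^n)\ge s/3$.

\subsection{Expected Redundancy}

We hide the signs in perturbations that have vanishing low-order moments, a device familiar from lower bounds such as~\cite{WY16}. Fix $\ell\ge2$. In this subsection, constants depend on $\ell$.

\medskip\noindent\emph{Construction.}
For $0<h\le1/\ell$, let $x_a=1+ah$ for $a=0,\ldots,\ell$. Let $\mu_a=(-1)^a\binom\ell a2^{-\ell}$ and $\beta=1/(4(\ell+1))$. For $b=1,\ldots,s$, define a distribution on the points $x_a$ by
\[
\nu_b(a)=\frac1{\ell+1}+\beta\,\frac{s-b}s\big(\one\{a=\ell\}-\one\{a=0\}\big)+\beta\xi_b\mu_a.
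\]
All its masses are at least $2\beta$. Let $q_b=\sum_a\nu_b(a)\poi(x_a)$ and $d_b(x)=D(\poi(x)\|q_b)$.

\begin{Lemma}\label{lem:mono}
If $s\le c\,h^{2-2\ell}$ for a small enough constant $c$, then $d_{b+1}(x_a)-d_b(x_a)$ increases with $a$, for all $b<s$ and all signs.
\end{Lemma}
\begin{proof}
Let $q^z=zq_b+(1-z)q_{b+1}$ and $\zeta=\sum_a\mu_a\poi(x_a)$. Then
\[
d_{b+1}(x)-d_b(x)=\int_0^1\sum_y\poi(x,y)\,\frac{q_b(y)-q_{b+1}(y)}{q^z(y)}\,dz,
\]
where
\[
q_b-q_{b+1}=\frac\beta s\big(\poi(x_\ell)-\poi(x_0)\big)+\beta(\xi_b-\xi_{b+1})\zeta.
\]
We treat the two terms separately, for fixed $z$.

The function $\phi(y)=(\poi(x_\ell,y)-\poi(x_0,y))/q^z(y)$ is nondecreasing, and $\phi(1)-\phi(0)=\Omega(h)$. For $Y\sim\poi(x)$ with $x\in[1,2]$,
\[
\frac d{dx}\E\phi(Y)=\E[\phi(Y+1)-\phi(Y)]=\Omega(h).
\]
So the first term increases by $\Omega(h^2/s)$ from $x_a$ to $x_{a+1}$.

For the second term, fix $x=x_a$ and let $g(y)=\poi(x,y)/q^z(y)\le1/(2\beta)$. As a function of real $y$, $1/g$ is a positive combination of the exponentials $(x_{a'}/x)^y$, whose rates are at most $\ell h$ in absolute value. Hence $g^{(\ell)}=O(h^\ell)$, and $g$ differs from a polynomial of degree less than $\ell$ by $O(h^\ell y^\ell)$.

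Now $\zeta$ is an $\ell$th finite difference in the Poisson mean, with step $h$. It therefore annihilates such polynomials, and $\sum_yy^\ell|\zeta(y)|=O(h^\ell)$. So the second term is $O(h^{2\ell})$ in absolute value at every $x_a$, and the first term dominates.
\end{proof}

Take $s=\lfloor c\,h^{2-2\ell}\rfloor$ and $B=\lceil Ch^{-2\ell}\rceil$, for a large constant $C$. Choose $h$ of order $n^{-1/(4\ell-2)}$ so that $sB\le n/4$. Divide the symbols $2,\ldots,sB+1$ into $s$ consecutive blocks of size $B$, and let $b(i)$ be the block of $i$. Given $\xi$, draw $np_i\sim\nu_{b(i)}$ independently. Give the remaining probability, at least $1/2$, to symbol $1$. Let $\cP_p$ be the smallest shifted class containing $p$, and let $Y$ be the Poisson multiplicities of the symbols in the blocks.

\medskip\noindent\emph{A code that knows the class.}
Sorting swaps move only symbols in the blocks. By Lemma~\ref{lem:mono}, they never increase $\sum_id_{b(i)}(np_i)$. Apply Lemma~\ref{lem:fixed}(1) with $k=O(n)$, using the uniform law for symbol $1$, the law $q_{b(i)}$ in the blocks, and the point mass at zero elsewhere, each truncated and moved into $\cQ$. This gives
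\[
\ered(\cP_p^n)\le\sum_id_{b(i)}(np_i)+O(\ln n).
\]
The expectation of the sum is $I(p;Y\mid\xi)$.

\medskip\noindent\emph{A code that does not.}
By Lemma~\ref{lem:fixed}(2), every $Q'$ satisfies
\[
\E\,\ered(\cP_p^n,Q')\ge I(p;Y)=I(\xi;Y)+I(p;Y\mid\xi).
\]
Hence $\overline\Delta_n\ge I(\xi;Y)-O(\ln n)$. Changing $\xi_b$ changes $q_b(0)$ by
\[
2\beta\zeta(0)=2\beta\,2^{-\ell}e^{-1}(1-e^{-h})^\ell=\Omega(h^\ell).
\]
For large $C$, the fraction of zeros in block $b$ therefore determines $\xi_b$ with error probability at most $0.1$. We conclude that
\[
\overline\Delta_n\ge s/3-O(\ln n)=\Omega\big(n^{(\ell-1)/(2\ell-1)}\big).
\]
Since $\ell$ is arbitrary, Theorem~\ref{thm:price} follows.\qed

\section{A Note on Range and Computation}

Some dependence on the range is necessary. Each monotone distribution over the positive integers is a shifted class with redundancy zero, yet no code has bounded redundancy for all of them, even when $n=1$~\cite{FSW02}. We have not optimized the power of $L$. Because of it, our bounds give no first-order information about classes with polylogarithmic redundancy, such as exponential envelopes, for which the codes of~\cite{Bon11,BBG14} remain the relevant ones.

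The code $Q$ is a block code, whereas that of~\cite{BBG16} is sequential and efficient. Mixing over $n$ turns $Q$ into a single sequential probability assignment at a cost of $O(\ln n)$ nats, but we make no claim about its running time. Whether the two optimal exponents can be attained by an efficient sequential code remains open.

\end{document}
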